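\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sR}{\mathbb R}
\newcommand{\sC}{\mathbb C}
\newcommand{\PCn}{\mathbb P(\mathbb C^n)}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\dHS}{d_{\mathrm{HS}}}
\newcommand{\dFS}{d_{\mathrm{FS}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RE}{Re}
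\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Wasserstein distances between mixed quantum states induced by a distance between pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal transport over separable couplings extends a distance $d$ between pure states of an $n$-level quantum system to a function $W_p^d$ of two density matrices. Beatty and Stilck Fran\c{c}a asked whether $W_p^d$ obeys the triangle inequality, and Miller proved that it does for the trace distance and $p=2$. We show that, for the trace distance and $n\geq3$, it does so exactly when $p\geq2$. The positive part comes from a gluing theorem for quantum transport plans. The threshold is universal: no distance $d$ at all works for $p=1$, and no infinitesimally Riemannian one works for $p<2$. For $p=2$, the trace distance is, up to scale, the only one given by a cost operator that works. For the quantum Hamming distance on $m$ qubits, the triangle inequality fails at every order by a factor proportional to $m$. Finally, we show that the pure-state distances of Miller and Bistro\'n extend to mixed states for every distance matrix.
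\end{abstract}

MSC classes: 81P16, 49Q22, 54E35, 15A45, 52A20

\section{Introduction and main results}

Pure states of an $n$-level quantum system are the points of $\PCn$. We represent them by unit vectors $\bx\in\sC^n$ or by projections $P_\bx:=\bx\bx^\dag$, whose convex hull is the set $\Omega_n$ of density matrices. The most familiar distances on $\PCn$ are the unitarily invariant Hilbert--Schmidt (or trace) distance and Fubini--Study distance,
\[
\dHS(\bx,\by):=\sqrt{1-|\bx^\dag\by|^2}=\tfrac12\|P_\bx-P_\by\|_1,\qquad \dFS(\bx,\by):=\arccos|\bx^\dag\by|.
\]
Other distances reflect the structure of the system. Among them are the quantum Hamming distance of De Palma et al.\ \cite{DMTL}, Nielsen's complexity distance \cite{NDGD}, and the maps
\begin{equation}\label{dp}
d_p(\bx,\by):=\Big(\sum_{i<j}E_{ij}^p|x_iy_j-x_jy_i|^2\Big)^{1/p},\qquad p\geq2,
\end{equation}
which Miller and Bistro\'n \cite{MB} proved to be distances for every distance matrix $(E_{ij})$.

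Classical optimal transport turns any distance between points into a distance between their mixtures. Much work has gone into finding a quantum version of this construction (see the survey \cite{Beatty}). Friedland et al.\ \cite{FECZ} proposed to minimize the expectation of a cost operator over all bipartite states with given marginals, and this is the origin of \eqref{dp}. Their conjecture that one obtains a distance was disproved by Miller \cite{MillerComment}. Gao, Ji and Yu \cite{GJY} then showed that for $n\geq3$ neither the optimal cost nor its square root is a distance, whatever the cost operator.

This leaves the construction of Beatty and Stilck Fran\c{c}a \cite{BF}, which uses only separable couplings (see also \cite{TP23,Borsoni}). A \emph{plan} from $\rho\in\Omega_n$ to $\sigma\in\Omega_n$ is a finite\footnote{Countable plans are allowed in \cite{BF}. In finite dimensions this does not change the infima, because the mean of an integrable random vector lies in the convex hull of its values.} family $(w_j,\bx_j,\by_j)_j$ with $w_j>0$, $\sum_jw_jP_{\bx_j}=\rho$ and $\sum_jw_jP_{\by_j}=\sigma$. Given a distance $d$ on $\PCn$, one sets
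\begin{equation}\label{W}
W_p^d(\rho,\sigma):=\inf\Big(\sum_jw_j\,d^p(\bx_j,\by_j)\Big)^{1/p},\qquad W_\infty^d(\rho,\sigma):=\inf\max_jd(\bx_j,\by_j),
\end{equation}
where $1\leq p<\infty$ and the infima run over all plans. The map $W_p^d$ extends $d$ and is nondecreasing in $p$. If $d$ is continuous and $p<\infty$, the infimum is attained by Carath\'eodory's theorem. For continuous $d$, therefore, $W_p^d$ satisfies all the axioms of a distance except possibly the triangle inequality.

The triangle inequality was posed as an open problem in \cite{BF}, and it is discussed in \cite{Borsoni} and \cite[Section 4]{MB}. The difficulty is that two plans which meet at a mixed state may decompose it differently, so they cannot be composed. T\'oth and Pitrik \cite{TP26} treated some cases in which one state is pure. Miller \cite{MillerSep} proved the inequality for $d=\dHS$ and $p=2$, and asked about other orders and other distances.\footnote{For the discontinuous $0$--$1$ distance, $W_1^d$ is Matsumoto's maximal statistical distance, which is known to violate the triangle inequality \cite{Matsumoto}.} Our first theorem determines the admissible orders.

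\begin{theorem}\label{main}
Let $n\geq3$ and $1\leq p\leq\infty$. Then $W_p^{\dHS}$ is a distance on $\Omega_n$ if and only if $p\geq2$. The ``if'' part also holds for $n=2$.
\end{theorem}

The second theorem shows that the threshold $p=2$ is not a peculiarity of $\dHS$. Call $d$ \emph{infinitesimally Riemannian} if there is a continuous Riemannian metric $g$ on $\PCn$, with geodesic distance $d_g$, such that $d/d_g\to1$ uniformly as $d_g\to0$. Examples are $\dHS$, $\dFS$, the complexity distance, and $d_2$ for every distance matrix.

\begin{theorem}\label{below}
Let $n\geq3$. The triangle inequality for $W_p^d$ fails in each of the following cases:
\begin{enumerate}[(i)]
\item $p=1$ and $d$ is any distance on $\PCn$;
\item $1<p<2$ and $d$ is infinitesimally Riemannian.
\end{enumerate}
\end{theorem}

The third theorem shows that $p\geq2$ does not suffice once unitary invariance is dropped. Recall from \cite{DMTL} that the quantum Hamming distance on $m$ qubits is $\dH(\bx,\by):=\|P_\bx-P_\by\|_{W_1}$, where
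\begin{equation}\label{W1}
\|X\|_{W_1}:=\tfrac12\min\Big\{\sum_{i=1}^m\|X_i\|_1\ \Big|\ X=\sum_{i=1}^mX_i,\ X_i^\dag=X_i,\ \Tr_iX_i=0\Big\}.
\end{equation}

\begin{theorem}\label{aniso}
\begin{enumerate}[(i)]
\item Let $d$ be a distance such that $d^2(\bx,\by)=\Tr[C(P_\bx\otimes P_\by)]$ for some Hermitian $C$. Then $W_2^d$ is a distance if and only if $d$ is a multiple of $\dHS$. In particular, $W_2^{d_2}$ is a distance if and only if all $E_{ij}$ with $i\neq j$ are equal.
\item There is an absolute constant $k$ such that, for every sufficiently large $m$, there are $m$-qubit states $\rho,\tau,\sigma$ satisfying, for all $1\leq p\leq\infty$,
\[
W_p^{\dH}(\rho,\tau)\leq k,\qquad W_p^{\dH}(\tau,\sigma)\leq k,\qquad W_p^{\dH}(\rho,\sigma)\geq m/64.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is the separable counterpart of the no-go theorem of \cite{GJY}: exactly one cost survives, up to scale. The violation in part (ii) has the largest possible order, because $\dH\leq m$. For the complexity distance the violation is exponential in $m$ (Remark \ref{nielsen}). The trace, Hamming and complexity distances are the three instances singled out in \cite{BF}.
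\end{remark}

\begin{remark}
The distances of Theorem \ref{main} are monotone under all quantum channels. Theorem \ref{main} also holds for $\dFS$, and in that case every order $p\geq2$ gives the Bures angle (Corollary \ref{channels}).
\end{remark}

\begin{remark}
We do not classify all admissible distances $d$ for $p\geq2$. We also leave open the case of a single qubit with $1<p<2$.
\end{remark}

Section \ref{sec2} establishes a gluing theorem (Theorem \ref{gluing}) and derives the positive part of Theorem \ref{main} from it. Section \ref{sec3} proves Theorem \ref{below}, which contains the negative part. Section \ref{sec4} proves Theorem \ref{aniso}. It ends by extending \eqref{dp} to mixed states for an arbitrary distance matrix, which answers a question of \cite{MB}.

\section{A gluing theorem and the case $p\geq2$}\label{sec2}

For Hermitian $K$ and a unit vector $\bx$ we write $K_\bx:=\bx^\dag K\bx$. We shall use \emph{Finsler's lemma} in the following form (see \cite{Meijer} and \cite[Section 4]{MillerSep}). If $H,J$ are Hermitian, $J$ is indefinite, and $\bv^\dag H\bv\geq0$ whenever $\bv^\dag J\bv=0$, then $H\geq hJ$ for some $h\in\sR$.

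Throughout this section $n\geq2$, and $\lambda,\mu>0$ satisfy $\lambda+\mu=1$. The \emph{lengths} of a plan are the numbers $\dHS(\bx_j,\by_j)$. If two plans could be composed, the new lengths would satisfy $\gamma\leq\alpha+\beta$, and hence $\gamma^2\leq\lambda(\alpha/\lambda)^2+\mu(\beta/\mu)^2$. The next theorem produces a plan which obeys this bound as far as convex averages can tell.

\begin{theorem}\label{gluing}
Consider a plan from $\rho$ to $\tau$ with weights $u_i$ and lengths $\alpha_i$, and a plan from $\tau$ to $\sigma$ with weights $v_j$ and lengths $\beta_j$. There is a plan from $\rho$ to $\sigma$, with weights $w_l$ and lengths $\gamma_l$, such that
\begin{equation}\label{glue}
\sum_lw_l\Phi(\gamma_l^2)\leq\lambda\sum_iu_i\Phi\big(\alpha_i^2/\lambda^2\big)+\mu\sum_jv_j\Phi\big(\beta_j^2/\mu^2\big)
\end{equation}
for every convex nondecreasing $\Phi:[0,\infty)\to\sR$.
\end{theorem}

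The proof rests on two lemmas. The first is an instance of the rank-one decomposition of Huang and Zhang \cite{HZ}. The same device is used in \cite{TP26} to equalize the weights of two ensembles.

\begin{lemma}\label{equal}
Let $\rho,\sigma\in\Omega_n$ and suppose that $Z=\left[\begin{smallmatrix}\rho&X\\X^\dag&\sigma\end{smallmatrix}\right]\geq0$. Then some plan from $\rho$ to $\sigma$ satisfies $|\bx_j^\dag\by_j|\geq\RE\Tr X$ for all $j$.
\end{lemma}

\begin{proof}
Put $t:=\RE\Tr X$, $A:=\left[\begin{smallmatrix}I&0\\0&-I\end{smallmatrix}\right]$ and $B:=\left[\begin{smallmatrix}-tI&I\\I&-tI\end{smallmatrix}\right]$. The matrix $Z^{1/2}(A+\mathrm iB)Z^{1/2}$ is traceless, so its diagonal vanishes in some orthonormal basis $(\bu_j)$ \cite[Example 2.2.3]{HJ}. The vectors $\bv_j:=Z^{1/2}\bu_j$ satisfy $\sum_j\bv_j\bv_j^\dag=Z$ and $\bv_j^\dag A\bv_j=\bv_j^\dag B\bv_j=0$. Hence each nonzero $\bv_j$ equals $\sqrt{w_j}(\bx_j\oplus\by_j)$, where $\bx_j,\by_j$ are unit vectors and $\RE\bx_j^\dag\by_j=t$.
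\end{proof}

The second lemma is the dual form of \eqref{glue}. For linear $\Phi$ it is due to Miller \cite{MillerSep}, to whom we owe the idea of interpolating Hermitian operators and, up to normalization, Step 2 below. The new ingredients are Steps 1 and 4.

\begin{lemma}\label{interp}
Let $\Phi:[0,\infty)\to\sR$ be convex and nondecreasing. Let $K,N$ be Hermitian and suppose that $K_\bx-N_\bz<\Phi(\dHS^2(\bx,\bz))$ for all unit $\bx,\bz$. Then there is a Hermitian $L$ such that, for all unit $\bx,\by,\bz$,
\begin{equation}\label{two}
K_\bx-L_\by\leq\lambda\Phi\big(\dHS^2(\bx,\by)/\lambda^2\big),\qquad L_\by-N_\bz\leq\mu\Phi\big(\dHS^2(\by,\bz)/\mu^2\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} For $t\in[0,1]$ put
\[
f(t):=\Phi(1-t^2),\qquad g(t):=\max\{K_\bx-N_\bz\mid|\bx^\dag\bz|\geq t\}.
\]
Then $f$ is continuous, $g$ is upper semicontinuous, and $g<f$. Moreover, $g$ is concave. To see this, take maximizing pairs for two values of $t$, with phases chosen so that $\bx^\dag\bz\geq0$, and apply Lemma \ref{equal} to a convex combination of the two matrices $(\bx\oplus\bz)(\bx\oplus\bz)^\dag$.

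If $g(0)\leq f(1)=\Phi(0)$, then $L:=(\max_\bx K_\bx-\lambda\Phi(0))I$ satisfies \eqref{two}. Otherwise the quotient
\[
\frac{g(t')-f(t)}{t-t'},\qquad0\leq t'<t\leq1,
\]
is positive somewhere and negative near the diagonal. It therefore attains a positive maximum at some pair $(t',t)=(t_-,t_+)$. Let $\ell$ be the affine function with $\ell(t_-)=g(t_-)$ and $\ell(t_+)=f(t_+)$. By maximality, $f\geq\ell$ on $[t_-,1]$ and $g\leq\ell$ on $[0,t_+)$. Since $g$ is concave, $g\leq\ell$ on all of $[0,1]$.

The lemma is unaffected if we multiply $K,N,\Phi$ by one positive number, or add one constant to both $K$ and $\Phi$. We may thus assume that $\ell(t)=2-2t$. With $s_\pm:=1-t_\pm^2$, this gives $\Phi(s)\geq2-2\sqrt{1-s}$ on $[0,s_-]$, with equality at $s_+<s_-$. Replace $\Phi(s)$ by $2-2\sqrt{1-s}$ on $[0,s_+]$. This does not increase $\Phi$. The new function is nondecreasing and vanishes at $0$. It is convex, because its right derivative at $s_+$ is at least the derivative of $2-2\sqrt{1-s}$ there.

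Define $G:=g$ on $[0,t_-]$ and $G:=\ell$ on $[t_-,1]$. We have arranged that:
\begin{enumerate}[(a)]
\item $K_\bx-N_\bz\leq G(t)\leq\min\{\Phi(1-t^2),\,2-2t\}$ whenever $|\bx^\dag\bz|=t$;
\item $2-2t-G(t)$ is nonincreasing in $t$;
\item $\Phi(0)=0$, and $\Phi(s)/s$ is nondecreasing and at least $1$ for $s>0$.
\end{enumerate}
Property (b) holds because $\ell-g$ is convex, nonnegative and zero at $t_-$.

\step{Step 2: the operator $L$.} By (a), the inequality
\begin{equation}\label{quad}
\bu^\dag K\bu-\bv^\dag N\bv\leq\|\bu-\bv\|^2
\end{equation}
holds whenever $\|\bu\|=\|\bv\|$. By Finsler's lemma, after adding one multiple of $I$ to both $K$ and $N$, we may assume that it holds for all $\bu,\bv\in\sC^n$. In particular $K\leq I$ and $N\geq-I$, so we can define
\[
L':=K(I-\lambda K)^{-1},\qquad L'':=N(I+\mu N)^{-1},\qquad L:=\mu L'+\lambda L''.
\]
Completing the square gives
\[
L'_\by=\max_{\bu\in\sC^n}\big(\bu^\dag K\bu-\tfrac1\lambda\|\bu-\by\|^2\big),\qquad L''_\by=\min_{\bv\in\sC^n}\big(\bv^\dag N\bv+\tfrac1\mu\|\by-\bv\|^2\big).
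\]
Since $\|\bu-\bv\|^2\leq\frac1\lambda\|\bu-\by\|^2+\frac1\mu\|\by-\bv\|^2$, it follows from \eqref{quad} that $L'\leq L''$.

The substitution $(K,N,\lambda,\mu)\mapsto(-N,-K,\mu,\lambda)$ preserves (a)--(c) and \eqref{quad}, sends $L$ to $-L$, and exchanges the two inequalities in \eqref{two}. It is therefore enough to prove the first one. Fix unit vectors $\bx,\by$ and put
\[
k:=K_\bx\leq1,\qquad\alpha:=\dFS(\bx,\by),\qquad s:=\sin^2\alpha,\qquad\Psi:=\Phi(s/\lambda^2)-s/\lambda^2\geq0.
\]
In this notation we must show that
\begin{equation}\label{goal}
L_\by\geq k-s/\lambda-\lambda\Psi.
\end{equation}

\step{Step 3: reduction to a scalar inequality.} By the Cauchy--Schwarz inequality,
\[
1+\lambda L'_\by=\by^\dag(I-\lambda K)^{-1}\by\geq\frac{1-s}{1-\lambda k}\geq(1-s)(1+\lambda k),
\]
that is,
\begin{equation}\label{L1}
L'_\by\geq k-s/\lambda-ks.
\end{equation}
As $L\geq L'$, this proves \eqref{goal} for $k\leq0$.

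Let now $0<k\leq1$. Take any unit $\bz$ and put $\gamma:=\dFS(\bx,\bz)$. Applying \eqref{quad} to multiples of $\bx$ and $\bz$ gives $(1-k)(1+N_\bz)\geq\cos^2\gamma$. Together with (a), we thus have
\[
(1-k)N_\bz\geq k-\sin^2\gamma,\qquad N_\bz\geq k-G(\cos\gamma).
\]
Adding these with weights $\mu$ and $\lambda$ yields $(1-\mu k)N_\bz\geq k-\mu\sin^2\gamma-\lambda G(\cos\gamma)$. Equivalently, $(1-\mu k)(1+\mu N_\bz)\geq Q(\gamma)$, where
\begin{align*}
Q(\gamma)&:=1-\mu^2\sin^2\gamma-\lambda\mu G(\cos\gamma)\\
&\phantom{:}=(\lambda+\mu\cos\gamma)^2+\lambda\mu\big(2-2\cos\gamma-G(\cos\gamma)\big)\geq\lambda^2.
\end{align*}
Since $|\by^\dag\bz|\leq\cos(\gamma-\alpha)$, we obtain
\[
1-\mu L''_\by=\by^\dag(I+\mu N)^{-1}\by=\max_{\bz}\frac{|\by^\dag\bz|^2}{1+\mu N_\bz}\leq(1-\mu k)M,\qquad M:=\sup_{0\leq\gamma\leq\pi/2}\frac{\cos^2(\gamma-\alpha)}{Q(\gamma)}.
\]
We claim that
\begin{equation}\label{M}
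M\leq1+\mu s/\lambda+\mu\Psi.
\end{equation}
Granting this, $L''_\by\geq k-(1-\mu k)(s/\lambda+\Psi)\geq k-s/\lambda+\mu ks/\lambda-\Psi$. Multiply this by $\lambda$ and add $\mu$ times \eqref{L1}. The terms containing $ks$ cancel, and \eqref{goal} follows.

\step{Step 4: proof of \eqref{M}.} Write
\[
\frac{\cos^2(\gamma-\alpha)}{Q(\gamma)}=\left(\frac{\cos(\gamma-\alpha)}{\lambda+\mu\cos\gamma}\right)^2\left(1+\lambda\mu\,\frac{2-2\cos\gamma-G(\cos\gamma)}{(\lambda+\mu\cos\gamma)^2}\right)^{-1}.
\]
The second factor is nonincreasing in $\gamma$ by (a) and (b). The fraction in the first factor is nonnegative, and its derivative has the sign of $\mu\sin\alpha-\lambda\sin(\gamma-\alpha)$. If $\lambda\sin\gamma\geq\sin\alpha$, then
\[
\sin(\gamma-\alpha)\geq\sin\gamma-\sin\alpha\geq\tfrac\mu\lambda\sin\alpha,
\]
so this derivative is nonpositive. The supremum defining $M$ can therefore be restricted to $\sin^2\gamma\leq s/\lambda^2$.

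If $s=0$, only $\gamma=0$ remains and $M\leq1$. Otherwise put $\psi:=\min\{1,\lambda^2\Psi/s\}$. By (a), (c) and the bound $2-2\cos\gamma\leq2\sin^2\gamma$, we have $G(\cos\gamma)\leq(1+\psi)\sin^2\gamma$ on the restricted range. Hence $Q(\gamma)\geq\cos^2\gamma+\lambda(1-\mu\psi)\sin^2\gamma$ there. The Cauchy--Schwarz inequality and $1-\mu\psi\geq\lambda$ now give
\[
M\leq\cos^2\alpha+\frac{\sin^2\alpha}{\lambda(1-\mu\psi)}=1+\frac{\mu s}\lambda+\frac{\mu\psi s}{\lambda(1-\mu\psi)}\leq1+\frac{\mu s}\lambda+\mu\Psi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gluing}]
Denote the right-hand side of \eqref{glue} by $R(\Phi)$. Let $\mathcal A$ be the finite set consisting of $0$ and the numbers $\alpha_i^2/\lambda^2$, $\beta_j^2/\mu^2$. It suffices to find a plan which satisfies \eqref{glue} for the functions $\Phi_a(s):=\max\{s-a,0\}$, $a\in\mathcal A$. Indeed, the largest $a$ forces all $\gamma_l^2$ into $[0,\max\mathcal A]$. On this interval a general $\Phi$ lies below its piecewise linear interpolant with nodes $\mathcal A$. That interpolant is a constant plus a nonnegative combination of the $\Phi_a$, and it has the same value of $R$ as $\Phi$.

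Let $\mathcal C$ be the set of triples $(\rho',\sigma',(r_a)_{a\in\mathcal A})$ such that some plan from $\rho'$ to $\sigma'$ satisfies $\sum_lw_l\Phi_a(\gamma_l^2)\leq r_a$ for all $a$. It is the sum of a compact convex set and an orthant, so it is closed and convex. Suppose that $(\rho,\sigma,(R(\Phi_a))_a)\notin\mathcal C$. By strict separation, with the constant absorbed into $K$, some functional
\[
\Tr K\rho'-\Tr N\sigma'-\sum_ac_ar_a
\]
is negative on $\mathcal C$ and positive at this point. Necessarily $c_a\geq0$. With $\Phi:=\sum_ac_a\Phi_a$, the hypothesis of Lemma \ref{interp} then holds, while $\Tr K\rho-\Tr N\sigma>R(\Phi)$. But averaging \eqref{two} over the two given plans shows that
\[
(\Tr K\rho-\Tr L\tau)+(\Tr L\tau-\Tr N\sigma)\leq R(\Phi),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\geq2$. Take plans from $\rho$ to $\tau$ and from $\tau$ to $\sigma$, and let $A$ and $B$ be their values in \eqref{W}. We must show that $W_p^{\dHS}(\rho,\sigma)\leq A+B$, which is clear if $AB=0$. Otherwise apply Theorem \ref{gluing} with $\lambda=A/(A+B)$. For $p<\infty$, the convex function $\Phi(s)=s^{p/2}$ gives
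\[
\sum_lw_l\gamma_l^p\leq\lambda^{1-p}A^p+\mu^{1-p}B^p=(A+B)^p.
\]
For $p=\infty$, the function $\Phi(s)=\max\{s-(A+B)^2,0\}$ gives $\gamma_l\leq A+B$ for all $l$. The failure for $p<2$ is a special case of Theorem \ref{below}, which is proved in the next section.
\end{proof}

Lemma \ref{equal} has two further consequences.

\begin{corollary}\label{channels}
\begin{enumerate}[(i)]
\item $W_p^{\dHS}(\Lambda(\rho),\Lambda(\sigma))\leq W_p^{\dHS}(\rho,\sigma)$ for every $p$ and every completely positive trace-preserving map $\Lambda$ between matrix algebras.
\item $W_p^{\dFS}(\rho,\sigma)=\arccos\|\sqrt\rho\sqrt\sigma\|_1$ for $2\leq p\leq\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For each pair $\bx,\by$ of a plan, with phases chosen so that $\bx^\dag\by\geq0$, apply $\Lambda$ blockwise to $(\bx\oplus\by)(\bx\oplus\by)^\dag$. Lemma \ref{equal} yields a plan from $\Lambda(P_\bx)$ to $\Lambda(P_\by)$ with lengths at most $\dHS(\bx,\by)$. Mixing these plans proves the claim.

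(ii) Put $F:=\|\sqrt\rho\sqrt\sigma\|_1$. Choose a unitary $U$ such that $X:=\sqrt\rho\,U\sqrt\sigma$ has trace $F$. Lemma \ref{equal} gives $W_\infty^{\dFS}\leq\arccos F$. Conversely, every plan satisfies $\sum_jw_j\cos\dFS(\bx_j,\by_j)\leq F$, by the joint concavity of $F$. Since $s\mapsto\cos\sqrt s$ is convex on $[0,\pi^2/4]$, Jensen's inequality gives $W_2^{\dFS}\geq\arccos F$.
\end{proof}

\section{The case $p<2$}\label{sec3}

Every vector in a decomposition of a state lies in the range of that state. Also, the restriction of an infinitesimally Riemannian distance to a projective subspace is infinitesimally Riemannian for the induced metric. We may therefore take $n=3$ throughout this section. We write $H_3^0$ for the space of traceless Hermitian $3\times3$ matrices.

\begin{proof}[Proof of Theorem \ref{below}(i)]
Suppose that $W:=W_1^d$ satisfies the triangle inequality. We show that $W$ comes from a norm, and then that the unit ball of this norm cannot exist.

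\step{Step 1: $W$ comes from a norm.} This is a general feature of jointly convex distances \cite{CF}, and we include the short argument. Define a seminorm on $H_3^0$ by
\[
\|\Delta\|:=\inf\Big\{\sum_jc_jd(\bx_j,\by_j)\ \Big|\ \Delta=\sum_jc_j(P_{\bx_j}-P_{\by_j}),\ c_j>0\Big\}.
\]
Clearly $\|\rho-\sigma\|\leq W(\rho,\sigma)$. Conversely, take such a representation of $\rho-\sigma$. Put $c:=\sum_jc_j$, $\rho':=c^{-1}\sum_jc_jP_{\bx_j}$, $\sigma':=c^{-1}\sum_jc_jP_{\by_j}$, and for a positive integer $m$ let
\[
\tau_i:=\frac{(m-i)\rho+i\sigma+c\rho'}{m+c},\qquad i=0,\dots,m.
\]
Replacing $\rho'$ by $\sigma'$ in $\tau_i$ gives $\tau_{i+1}$. Hence $W(\tau_i,\tau_{i+1})\leq(m+c)^{-1}\sum_jc_jd(\bx_j,\by_j)$. By convexity, $W(\rho,\tau_0)$ and $W(\tau_m,\sigma)$ are $O(1/m)$. Summing and letting $m\to\infty$, we conclude that $W(\rho,\sigma)=\|\rho-\sigma\|$. In particular $d$ is continuous. Thus optimal plans exist, $W$ separates points, and $\|\cdot\|$ is a norm.

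For $\|\Delta\|=1$, let $F(\Delta)$ be the face of the unit ball which contains $\Delta$ in its relative interior.

\step{Step 2: if $\Delta$ is invertible, $\|\Delta\|=1$, $\bu\neq0$ and $\bu^\dag\Delta\bu=0$, then $Y\bu=0$ for some $Y\in F(\Delta)$.} Changing the sign if necessary, assume that $\Delta$ has two positive eigenvalues. Choose $\bu_i\to\bu$ with $\bu_i^\dag\Delta\bu_i<0$, and let $\bx_i$ and $\bx$ be the unit vectors in the directions of $\Delta\bu_i$ and $\Delta\bu$. The plane $\bx_i^\perp$ is the $\Delta$-orthogonal complement of $\bu_i$, so the form $\Delta$ is positive definite on it. Hence $P_{\bx_i}+\eps\Delta$ is a state for small $\eps>0$.

An optimal plan between $P_{\bx_i}$ and this state expresses $\Delta$ as a convex combination of matrices $(P_\by-P_{\bx_i})/\|P_\by-P_{\bx_i}\|$. Each of them is nonnegative as a form on $\bx_i^\perp$ and annihilates a unit vector of $\bx_i^\perp$. By Carath\'eodory's theorem nine terms suffice, so we can pass to the limit along a subsequence. We obtain $\Delta$ as a convex combination, with positive weights, of matrices $Y_j$ of norm one. Each $Y_j$ lies in $F(\Delta)$, is nonnegative on $\bx^\perp$, and annihilates a unit vector $\bv_j\in\bx^\perp$.

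Now $\bu\in\bx^\perp$ and $\bu^\dag\Delta\bu=0$, so $\bu^\dag Y_j\bu=0$ for all $j$. Since $\Delta$ is invertible, some $Y_j$ has a nonzero compression to the plane $\bx^\perp$. Both $\bu$ and $\bv_j$ lie in the kernel of this compression. They are therefore parallel, and $Y_j\bu=0$.

\step{Step 3: the contradiction.} Among invertible matrices of norm one, choose $\Delta$ such that $F:=F(\Delta)$ has the least dimension. Then every point of the relative boundary of $F$ is singular. Take $\bu$ and $Y$ as in Step 2; such a $\bu$ exists because $\Delta$ is indefinite. Being traceless and nonzero, $Y$ has rank two, so for some $c\neq0$
\begin{equation}\label{det}
\det(Y+Z)=c\,\bu^\dag Z\bu+O(\|Z\|^2)\qquad\text{as }Z\to0.
\end{equation}
In particular, the nonzero polynomial $\det(Y+t(\Delta-Y))$ has a double root at $t=0$. Both endpoints of the segment $\{t\mid Y+t(\Delta-Y)\in F\}$ are roots as well. As the degree is at most three, $t=0$ is one of these endpoints. Thus $Y$ lies on the relative boundary of $F$.

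Let $X\in F$. For small $\eps$, the ray from $\Delta$ through $Y+\eps(X-\Delta)$ leaves $F$ at the point
\[
Y_\eps=\Delta+r_\eps\big(Y-\Delta+\eps(X-\Delta)\big),
\]
where $r_\eps=1+O(\eps)$, because the Minkowski functional of $F-\Delta$ is Lipschitz on the span of $F-\Delta$. By \eqref{det}, $0=\det Y_\eps=c\,\eps\,\bu^\dag X\bu+O(\eps^2)$, and so $\bu^\dag X\bu=0$.

This holds for every $\bu$ with $\bu^\dag\Delta\bu=0$. Finsler's lemma, applied to $\pm X$, gives $h\Delta\leq X\leq h'\Delta$, and $h=h'$ since $\Delta$ is indefinite. Every element of $F$ is therefore a multiple of $\Delta$. This is absurd, since $Y\in F$ is nonzero and singular.
\end{proof}

The idea for $1<p<2$ is to find an almost optimal plan in which most of the mass stays at rest, and then to tilt the range of the target state by a small amount $\omega$. A single plan must now move the resting mass, at an extra cost of order $\omega^p$. With an intermediate state, the mass that is already moving can do the tilting, at an extra cost of order $\omega^2$.

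\begin{proof}[Proof of Theorem \ref{below}(ii)]
Put $q:=p/(p-1)>2$. By compactness, $d\geq c_0\dHS$ for some $c_0>0$. We identify tangent vectors at a unit vector $\by$ with vectors $\bu\perp\by$. We write $|\bu|_g$ for their length and $\nabla K(\by)$ for the $g$-gradient of $\by\mapsto K_\by$ on $\mathbb P(\sC^3)$. Let $V:=\be_3^\perp$ and $S:=\mathbb P(V)$, which is a two-dimensional sphere.

\step{Step 1: choice of the resting state.} Take an orthonormal basis $\be_1,\be_2$ of $V$ and use coordinates with respect to $\be_1,\be_2,\be_3$. For $\beta\in\sC$ and $\by\in S\setminus\{\be_1\}$ put
\[
K^\beta:=\be_2\be_2^\dag+\beta\be_2\be_3^\dag+\bar\beta\be_3\be_2^\dag,\qquad R(\beta,\by):=|\nabla K^\beta(\by)|_g^q\,/\,|y_2|^2.
\]
Since $K^\beta\be_1=0$, the gradient is $O(|y_2|)$. As $q>2$, setting $R(\beta,\be_1):=0$ makes $R$ and its $\beta$-derivative jointly continuous in the basis, $\beta$ and $\by$. Moreover, $R$ is convex in $\beta$, and $R(\beta,\be_2)$ is comparable to $|\beta|^q$, uniformly in the basis. Hence
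\[
\ell:=\min_{\beta\in\sC}\max_{\by\in S}R(\beta,\by)
\]
is attained and is a continuous function of $\be_1\in S$; the phases of $\be_1,\be_2$ play no role. It is positive, because $K^\beta_\by=|y_2|^2$ is not constant on $S$.

Call a finitely supported probability measure $\nu$ on $S$ \emph{balanced} if $\int R(\beta,\by)\,\mathrm d\nu(\by)\geq\ell$ for all $\beta$. Balanced measures exist. Indeed, at a minimizing $\beta$, zero is a convex combination of the $\beta$-derivatives of $R$ at the maximizing points, and the coefficients define a balanced measure by convexity.

We claim that for some $\be_1$ there is a balanced measure with at least two atoms. Suppose not. Balanced measures form a convex set, so for each $\be_1$ there is then exactly one, the point mass at some $m(\be_1)\in S$. The map $m$ has a closed graph and is thus continuous. Since $R(0,\be_1)=R(0,\be_2)=0<\ell$, it has no fixed point and sends no point to its antipode. This contradicts the hairy ball theorem.

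Fix such an $\be_1$, a balanced measure $\nu=\sum_i\nu_i\delta_{\by_i}$ with at least two atoms, and a minimizer $\beta$. Write $K:=K^\beta$. Then $R(\beta,\cdot)\leq\ell$ on $S$, with equality at every $\by_i$, and $\beta$ minimizes $\int R\,\mathrm d\nu$. The vectors $\by_i$ span $V$.

\step{Step 2: the three states.} For $\eta>0$ put $c_i:=\eta\nu_i/|\be_2^\dag\by_i|^2$ and
\[
\rho:=\Big(1-\sum_ic_i\Big)P_{\be_1}+\sum_ic_iP_{\by_i},\qquad U:=\{\bx\in S\mid|x_2|^2\leq2\eta\}.
\]
Then $\rho_{22}=\eta$ and $\rho_{21}=\eta\kappa$, with $\kappa$ independent of $\eta$. Fix $\eta$ so small that $\sum_ic_i<1$ and
\begin{equation}\label{U}
R(\beta,\bx)\leq2^{1-q}\ell\quad\text{and}\quad|x_1-\bar\kappa x_2|\geq\tfrac12\qquad\text{for all }\bx\in U.
\end{equation}
The state $\rho$ has range $V$, and its inverse on $V$ satisfies $\rho^{-1}\be_1=a(\be_1-\kappa\be_2)$ with $a\geq1$.

Give $\by_i$ the velocity $\bu_i:=|\nabla K(\by_i)|_g^{q-2}\nabla K(\by_i)\neq0$, and put $\dot\rho:=\sum_ic_i(\bu_i\by_i^\dag+\by_i\bu_i^\dag)$. Then
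\[
\Tr K\dot\rho=\sum_ic_i|\bu_i|_g^p=\sum_ic_i|\nabla K(\by_i)|_g^q=\ell\eta.
\]
The vanishing of the $\beta$-derivative of $\int R\,\mathrm d\nu$ says that $\dot\rho_{23}=0$. Also $\dot\rho_{33}=0$, so $\dot\rho\be_3=b\xi\be_1$ for some $b\geq0$ and $|\xi|=1$. Since the $\by_i$ span $V$, we can choose $\zeta_i\in\sC$ with $\sum_ic_i\bar\zeta_i\by_i=\xi\be_1$. For small $\omega>0$, replacing $\bu_i$ by $\bu_i':=\bu_i+\omega\zeta_i\be_3$ changes $\dot\rho$ into
\[
\dot\rho':=\dot\rho+\omega(\xi\be_1\be_3^\dag+\bar\xi\be_3\be_1^\dag).
\]
Because $K\be_1=0$, we still have $\Tr K\dot\rho'=\ell\eta$. As $|\bu_i|_g^{p-2}\bu_i=\nabla K(\by_i)$, the term linear in $\omega$ in $\sum_ic_i|\bu_i'|_g^p$ is $p\Tr K(\dot\rho'-\dot\rho)=0$. Hence this sum is at most $\ell\eta+C\omega^2$, with $C$ independent of $\omega$. Using $p<2$, fix $\omega$ so small that
\begin{equation}\label{omega}
C\omega^2<\tfrac14(c_0\omega/2)^p.
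\end{equation}

From now on only a parameter $\eps\to0^+$ varies. Let $\tau$ be the state obtained from $\rho$ by replacing each $\by_i$ with the normalization of $\by_i+\eps\bu_i'$. Then $\tau=\rho+\eps\dot\rho'+O(\eps^2)$. By first-order perturbation theory, the smallest eigenvalue of $\tau$ is $O(\eps^2)$, with unit eigenvector
\[
\bv=\be_3-\eps(b+\omega)\xi\rho^{-1}\be_1+O(\eps^2).
\]
Let $\sigma$ be obtained from $\tau$ by moving this eigenvalue onto another eigenvector. Then $\sigma\bv=0$, $\sigma=\tau+O(\eps^2)$, and $W_p^d(\tau,\sigma)=O(\eps^{2/p})=o(\eps)$. The plan which defines $\tau$ therefore gives
\begin{equation}\label{upper}
W_p^d(\rho,\tau)+W_p^d(\tau,\sigma)\leq\eps(\ell\eta+C\omega^2)^{1/p}+o(\eps).
\end{equation}

\step{Step 3: the lower bound.} Let $\chi:=\frac12$ on $U$ and $\chi:=1$ on $S\setminus U$. We claim that, uniformly in $\bx\in S$ and $\bz\in\mathbb P(\sC^3)$,
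\begin{equation}\label{young}
K_\bz-K_\bx\leq\frac{\chi(\bx)\,d^p(\bx,\bz)}{p\,\eps^{p-1}}+\frac{\eps\ell}q|x_2|^2+o(\eps).
\end{equation}
The left-hand side is $O(d(\bx,\bz))$. So the first term alone dominates it when $d(\bx,\bz)\geq C'\eps$, for a suitable constant $C'$. When $d(\bx,\bz)\leq C'\eps$, the left-hand side is at most $|\nabla K(\bx)|_g\,d(\bx,\bz)+o(\eps)$. Then \eqref{young} follows from Young's inequality, because $\chi(\bx)^{1-q}|\nabla K(\bx)|_g^q\leq\ell|x_2|^2$ by \eqref{U}.

Let $(w_j,\bx_j,\bz_j)$ be any plan from $\rho$ to $\sigma$, and put $\delta_j:=d(\bx_j,\bz_j)$. Then $\bx_j\in S$ and $\bz_j\perp\bv$. Averaging \eqref{young} and using $\Tr K(\sigma-\rho)=\eps\ell\eta+O(\eps^2)$, we get
\[
\sum_jw_j\chi(\bx_j)\delta_j^p\geq\eps^p\ell\eta-o(\eps^p).
\]
By Markov's inequality, the indices with $\bx_j\in U$ have total weight at least $\frac12$. For these indices \eqref{U} gives
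\[
\delta_j\geq c_0\dHS(\bx_j,\bz_j)\geq c_0|\bv^\dag\bx_j|\geq c_0\eps\omega/2-O(\eps^2).
\]
Adding the contribution $\sum_jw_j(1-\chi(\bx_j))\delta_j^p$, we conclude that
\[
W_p^d(\rho,\sigma)\geq\eps\big(\ell\eta+\tfrac14(c_0\omega/2)^p\big)^{1/p}-o(\eps).
\]
By \eqref{omega}, this exceeds the bound \eqref{upper} for small $\eps$.
\end{proof}

\section{Distances without unitary invariance}\label{sec4}

\begin{proof}[Proof of Theorem \ref{aniso}(i)]
The ``if'' part is Miller's theorem \cite{MillerSep}, that is, the case $p=2$ of Theorem \ref{main}. For the converse we first reduce to a qutrit, as in \cite{MB,GJY}.

The products $P_\bx\otimes P_\by$ span all Hermitian operators, so the symmetry of $d$ makes $C$ commute with the swap. The products $P_\bx\otimes P_\bx$ span the Hermitian operators on the symmetric subspace, so $C$ vanishes there. Thus $d^2(\bx,\by)$ is a Hermitian form in $\bx\wedge\by$, and the ratio $d/\dHS$ depends only on the plane spanned by $\bx$ and $\by$.

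Suppose that this ratio is not constant. Any two planes are both met nontrivially by a third one, so the ratio is nonconstant within some three-dimensional subspace $V$. Every Hermitian form on $\Lambda^2V$ is diagonalized by the wedge products of some orthonormal basis of $V$ \cite[Section 2]{MB}. In that basis $d$ equals $d_2$ on $\mathbb P(V)$, and after relabelling $E_{12}>E_{23}>0$.

For small $\theta>0$ consider
\[
\rho:=\diag(\cos^22\theta,\sin^22\theta,0),\quad\tau:=\diag(\cos^2\theta,\sin^2\theta,0),\quad\sigma:=\diag(\cos^2\theta,0,\sin^2\theta).
\]
Sending $\cos2\theta\,\be_1\pm\sin2\theta\,\be_2$ to $\cos\theta\,\be_1\pm\sin\theta\,\be_2$ shows that $W_2^d(\rho,\tau)\leq E_{12}\sin\theta$. Keeping $\be_1$ fixed and sending $\be_2$ to $\be_3$ shows that $W_2^d(\tau,\sigma)\leq E_{23}\sin\theta$. On the other hand, if $x_3=z_2=0$, then
\[
d^2(\bx,\bz)\geq E_{12}^2|x_2z_1|^2+E_{23}^2|x_2z_3|^2\geq E_{12}^2|x_2|^2-(E_{12}^2-E_{23}^2)|z_3|^2.
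\]
Averaging over a plan from $\rho$ to $\sigma$ gives
\[
W_2^d(\rho,\sigma)^2\geq\big((4\cos^2\theta-1)E_{12}^2+E_{23}^2\big)\sin^2\theta.
\]
Since $3E_{12}^2+E_{23}^2>(E_{12}+E_{23})^2$, the triangle inequality fails for small $\theta$.
\end{proof}

For the Hamming distance we construct two states which become maximally mixed when a few qubits are dephased, although their ranges are far apart.

\begin{proof}[Proof of Theorem \ref{aniso}(ii)]
Write $m=k+r$, $D:=2^k$ and $N:=2^r$. Given unitaries $U_1,\dots,U_D$ on $\sC^N$, define isometries $A,B:\sC^N\to\sC^D\otimes\sC^N$ and three states by
\[
A\bu:=\frac1{\sqrt D}\sum_{a=1}^D\be_a\otimes\bu,\qquad B\bv:=\frac1{\sqrt D}\sum_{a=1}^D\be_a\otimes U_a\bv,
\]
\[
\rho:=AA^\dag/N,\qquad\sigma:=BB^\dag/N,\qquad\tau:=I/(DN).
\]
Conjugation by a uniformly random product of Pauli $Z$ operators on the first $k$ qubits maps both $\rho$ and $\sigma$ to $\tau$. By \eqref{W1}, a single-qubit unitary moves any pure state by at most $1$. Hence $W_\infty^{\dH}(\rho,\tau)\leq k$ and $W_\infty^{\dH}(\tau,\sigma)\leq k$. It remains to choose the $U_a$ so that
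\begin{equation}\label{far}
\dH(A\bu,B\bv)\geq m/64\qquad\text{for all unit }\bu,\bv\in\sC^N,
\end{equation}
because every plan from $\rho$ to $\sigma$ consists of such pairs.

Fix $\bu$ and $\bv$. We use the distance operator of $\bu$, as in \cite[Section 9]{DT}. Let $\Pi_j$ project onto the span of all Pauli strings of weight at most $j$ applied to $\bu$, and put $H:=\sum_{j=0}^{r-1}(I-\Pi_j)$. Then $H\bu=0$. For a qubit $i$ among the last $r$, let $\Pi_{j,i}$ project onto the span of all operators on that qubit applied to the range of $\Pi_j$. This projection acts trivially on qubit $i$, and $\Pi_j\leq\Pi_{j,i}\leq\Pi_{j+1}$. So $H$ differs from an operator acting trivially on qubit $i$ by the projection $\sum_j(\Pi_{j,i}-\Pi_j)$.

It follows that $|\Tr[(I\otimes H)X]|\leq\frac12\|X\|_1$ whenever $X$ is Hermitian and $\Tr_iX=0$. This also holds when $i$ is among the first $k$ qubits, since the trace is then zero. With $J:=\lfloor r/8\rfloor$, definition \eqref{W1} therefore gives
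\begin{equation}\label{witness}
\dH(A\bu,B\bv)\geq\frac1D\sum_aH_{U_a\bv}\geq\frac r8\cdot\frac1D\sum_a\big(1-\|\Pi_JU_a\bv\|^2\big).
\end{equation}
For large $r$,
\[
\operatorname{rank}\Pi_J\leq\sum_{j\leq r/8}\binom rj3^j\leq16^{r/8}\big(1+\tfrac3{16}\big)^r<1.7^r\leq N/8.
\]

Let the $U_a$ be independent and Haar distributed. By L\'evy's concentration inequality \cite[Chapter 5]{AS}, each event $\|\Pi_JU_a\bv\|^2\geq\frac12$ has probability at most $2\mathrm e^{-cN}$, where $c>0$ is absolute. Unless at least half of these $D$ events occur, the right-hand side of \eqref{witness} is at least $r/32$. Thus
\[
\Pr\big[\dH(A\bu,B\bv)<r/32\big]\leq4^D\mathrm e^{-cND/2}.
\]
The unit sphere of $\sC^N$ has a $\frac1{256}$-net with at most $513^{2N}$ points. Fix $k$ so that $cD>8\ln513$. For large $r$, the union bound provides unitaries such that $\dH(A\bu,B\bv)\geq r/32$ for all $\bu,\bv$ in the net. Finally, $\dH\leq m\,\dHS$ by \cite{DMTL}, and $\dHS(\bx,\by)\leq\|\bx-\by\|$. Hence $\dH(A\bu,B\bv)\geq r/32-m/128$ for all unit $\bu,\bv$, which gives \eqref{far} once $r\geq3m/4$.
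\end{proof}

\begin{remark}
These states satisfy $\|\rho-\sigma\|_{W_1}\leq2k$. So $W_1^{\dH}$ can exceed the distance of De Palma et al., with which it agrees on pure states, by a factor of order $m$.
\end{remark}

\begin{remark}\label{nielsen}
The same construction applies to the complexity distance, with the penalty factor of \cite{NDGD}. A single-qubit gate moves a state by $O(1)$ in that distance. By \cite{NDGD}, two states at distance $t\leq2^{m/2}$ are related, up to an error $\frac1{10}$ in norm, by a circuit of $\operatorname{poly}(m,t)$ two-qubit gates.

For fixed unit vectors $\bx$ and $\bv$, the variable $\RE\bx^\dag B\bv$ is a sum of independent subgaussian terms, and it exceeds $\frac12$ with probability at most $\mathrm e^{-DN/4}$. Circuits with at most $N/m^2$ gates have a $\frac1{10}$-net of size $\mathrm e^{o(N)}$. Take $D=64$ and apply the union bound over this net and over $\frac1{10}$-nets for $\bu$ and $\bv$, each of size at most $21^{2N}$. We get unitaries for which no such circuit brings any $A\bu$ within $\frac12$ of any $B\bv$. The ranges of $\rho$ and $\sigma$ are then $2^{\Omega(m)}$ apart, so the triangle inequality fails by an exponential factor at every order.
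\end{remark}

We close with the question of \cite[Section 4]{MB}: does $d_p$ extend to a distance on $\Omega_n$ which induces the standard topology? An extension is constructed there when the numbers $E_{ij}^p$ are the squared distances between affinely independent points. By Theorem \ref{aniso}(i), the map $W_p^{d_p}$ does not provide an extension in general. However, its values against pure states do. By \eqref{dp}, $d_p^p(\bx,\bz)$ is linear in $P_\bx$, so
\[
f_\bz(\rho):=\Big(\sum_jw_j\,d_p^p(\bx_j,\bz)\Big)^{1/p}=\Big(\sum_{i,l}E_{il}^p\big(\rho_{ii}|z_l|^2-\rho_{il}\bar z_iz_l\big)\Big)^{1/p}
\]
does not depend on the decomposition $\rho=\sum_jw_jP_{\bx_j}$. We use these functions as in the Kuratowski embedding; a formula of this type appears for qubits in \cite{CEFZ}.

\begin{proposition}
For every distance matrix $(E_{ij})$ and every $p\geq2$, the map
\[
\tilde d_p(\rho,\sigma):=\max\Big\{\max_{\bz\in\PCn}|f_\bz(\rho)-f_\bz(\sigma)|,\ \ \min_{i<j}E_{ij}\,\big(\tfrac12\|\rho-\sigma\|_1\big)^{2/p}\Big\}
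\]
is a distance on $\Omega_n$ which extends $d_p$, induces the standard topology, and satisfies $\tilde d_p\leq W_p^{d_p}$.
\end{proposition}

\begin{proof}
The first entry is a continuous pseudodistance, and the second is a distance inducing the standard topology. So their maximum is a distance inducing that topology. Take any plan from $\rho$ to $\sigma$. Minkowski's inequality and the triangle inequality for $d_p$ \cite[Theorem 1]{MB} give
\[
|f_\bz(\rho)-f_\bz(\sigma)|^p\leq\sum_jw_j|d_p(\bx_j,\bz)-d_p(\by_j,\bz)|^p\leq\sum_jw_jd_p^p(\bx_j,\by_j).
\]
Also $(\frac12\|\rho-\sigma\|_1)^2\leq\sum_jw_j\dHS^2(\bx_j,\by_j)$ and $\min_{i<j}E_{ij}^p\,\dHS^2\leq d_p^p$. Hence $\tilde d_p\leq W_p^{d_p}$. For $\rho=P_\bx$ and $\sigma=P_\by$, the choice $\bz=\by$ shows that $\tilde d_p(\rho,\sigma)\geq d_p(\bx,\by)=W_p^{d_p}(\rho,\sigma)$.
\end{proof}

Borsoni's folded Wasserstein distance \cite{Borsoni} is the largest pseudodistance below $W_p^{d_p}$. It lies between $\tilde d_p$ and $W_p^{d_p}$, so it too extends $d_p$ for every distance matrix.

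\end{document}
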